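\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz-cd}
\usepackage[a4paper,top=3cm,bottom=3cm,inner=2.5cm,outer=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate]{label=(\roman*),itemsep=.5ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Bij}{\mathsf{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}_0}
\newcommand{\slots}{\mathrm{sl}}
\newcommand{\eps}{\varepsilon}
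\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title{Integration in 2-rigs and operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Symmetric 2-rigs, operads, bimodules, species, differential equations.}
\subjclass[2020]{18M60, 18M80, 18F40, 18N10, 20B07}

\begin{abstract}
We show that a derivation of a symmetric 2-rig integrates to a flow exactly when its square carries an involutive Yang--Baxter operator compatible with the Leibniz rule. The associated differential equation then has an essentially unique solution for each initial value. For operads and their bimodules, we prove a Poincar\'e lemma and a global inverse function theorem. None of these results requires negatives or denominators. Finally, we show that the equation $Y'=Y^k$ has a flow in species if and only if $k\leq 3$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
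\tableofcontents

\section{Introduction}

\subsection{Context and motivation}

Anel, Fiore and Gambino~\cite{AFG1} have shown that operads and their bimodules~\cite{Fre,GJ} form a full sub-bicategory of the bicategory of symmetric 2-rigs. Since 2-rigs categorify commutative rings, this places operad theory inside a geometry. The algebras for an operad are the points of a space, its right modules are the functions on that space, and bimodules are the maps between such spaces. The simplest space is the line, whose functions are Joyal's species~\cite{Joy81}.

Differentiation in this geometry has been studied from several sides. Derivations of 2-rigs are the subject of~\cite{LT}, the differential structure of symmetric sequences is developed in~\cite{FGH}, the dual numbers are categorified in~\cite{AFG2}, and a theory of differentials for operad bimodules is announced in~\cite{AFG1}.

Integration is a different matter, and the difficulty is already present on the line. Write $C_n$ for the species of cyclic orders on $n$ points. Then $C_5$ has no antiderivative, since one would give a sharply 2-transitive group of degree~$6$. On the other hand, $X^3$ and $3C_3$ are non-isomorphic antiderivatives of $3X^2$, and both vanish at~$0$. Differential equations in species likewise fail to have unique solutions~\cite{Lab}.

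Each of the known remedies changes the setting. Joyal's integral~\cite{Joy85,GGRZZ} takes values in virtual species, where even $Y'=0$ has many non-constant solutions. Leroux and Viennot~\cite{LV} obtain existence and uniqueness by putting a linear order on every set, and so give up the symmetric group actions on which analytic functors and operads depend. Antiderivatives in differential categories~\cite{Ehr,CL} rest on division by positive integers. A treatment of combinatorial differential equations by means of 2-rigs is proposed in~\cite{LT} as a direction for further work.

This paper gives an integral calculus that stays within 2-rigs. It starts from one observation. A classical family of vector fields can be integrated simultaneously when its members commute, and a single vector field always commutes with itself. In a 2-rig, commutation is an isomorphism $DD'\cong D'D$ subject to equations. This is additional structure \emph{even when $D=D'$}, and the identity is in general not an admissible choice. Once that structure is recorded, existence and uniqueness are restored.

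\subsection{Main results}

We work over an arbitrary base 2-rig $V$, such as sets, modules over a commutative ring, or chain complexes. A \emph{symmetry} on a derivation $D$ is a natural involution of $D^2$ which satisfies the Yang--Baxter equation and is compatible with the Leibniz rule. A \emph{flow} is a morphism $B\to B[T]$ with coherent isomorphisms expressing the laws $Y(0,X)=X$ and $Y(T+T',X)=Y(T,Y(T',X))$. Our first result is a counterpart of the theorems of Cauchy and Frobenius.

\begin{thmintro}[see Theorems~\ref{thm:flows} and~\ref{thm:cauchy}]\label{thmA}
For every $V$-rig, the category of flows is equivalent to the category of derivations equipped with a symmetry. Such a derivation has an essentially unique solution, compatible with the symmetry, for each initial value. The same holds for any set of time variables.
\end{thmintro}

Thus the integrability of an equation $Y'=F(Y)$ is settled at order three. For a finite polynomial system of species it can be decided by a finite search (Corollary~\ref{cor:species}).

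The next two results concern the operadic $V$-rig $V[\cP]$ of an operad $\cP$. We say that $\cP$ has \emph{no constants} if its objects of nullary operations are initial. A 1-form is \emph{closed} when its differential is equipped with a symmetry of the same kind as above.

\begin{thmintro}[see Theorem~\ref{thm:poincare}]\label{thmB}
For every operad $\cP$, every closed 1-form is exact. If $\cP$ has no constants, then $M\mapsto(M(\emptyset),dM)$ is an equivalence from $V[\cP]$ to the product of $V$ with the category of closed 1-forms.
\end{thmintro}

The tangent vectors at an algebra are its modules. We call an operad bimodule \emph{\'etale} if its analytic functor induces equivalences between all categories of modules. This is the analogue of having an everywhere invertible Jacobian, and the analogue of the Jacobian problem has a positive answer.

\begin{thmintro}[see Theorem~\ref{thm:inverse}]\label{thmC}
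A bimodule between operads with no constants is invertible if and only if it is \'etale and its analytic functor preserves the initial algebra. More generally, let $\cQ$ be any operad. Every \'etale analytic functor from the algebras of an operad with no constants to $\cQ$-algebras is equivalent to a translation $X\mapsto C+X$ by a $\cQ$-algebra $C$.
\end{thmintro}

The main step is a form of Hensel's lemma, which holds for \'etale morphisms between arbitrary $V$-rigs (Theorem~\ref{thm:hensel}).

Our last result shows that the existence of a symmetry is a real constraint, which generating functions do not detect. For every $k$, the power series solving $Y'=Y^k$ counts increasing $k$-ary trees.

\begin{thmintro}[see Theorem~\ref{thm:powers}]\label{thmD}
The vector field $X^k\,\partial/\partial X$ on the 2-rig of species has a flow if and only if $k\leq 3$.
\end{thmintro}

For $k=0$ the flow is a translation, and for $k=1,2,3$ it is provided by sets, lists and binary trees. To exclude larger $k$, we attach to a flow an infinite permutation group $G$ whose point stabiliser is $G^k$, and study its invariant equivalence relations.

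The first-order notions that we use come from~\cite{LT,AFG2}. Our forms categorify the sector forms studied in~\cite{CLW}, and Theorem~\ref{thmA} should be compared with the theory of flows in tangent categories~\cite{CCL}, where commutation of vector fields is a property. The proof of Theorem~\ref{thmD} is self-contained, but it borrows the methods of the theory of Jordan groups and treelike structures~\cite{Cam,AM,AN}. We do not classify integrable polynomial systems in general, and we do not treat $\infty$-operads.

\subsection{Outline of the paper}

Section~\ref{sec:background} fixes notation for 2-rigs, operads and derivations. Flows and differential equations are treated in Section~\ref{sec:flows}. Section~\ref{sec:operads} contains the Poincar\'e lemma and the inverse function theorem. Section~\ref{sec:powers}, which is independent of Section~\ref{sec:operads}, is devoted to the equation $Y'=Y^k$.

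\section{Background}\label{sec:background}

\subsection{Conventions}

We follow the terminology of~\cite{AFG1}. A \emph{2-rig} is a presentable symmetric monoidal category whose tensor product preserves colimits in each variable. Morphisms of 2-rigs are cocontinuous symmetric strong monoidal functors, and 2-cells are monoidal transformations. We write $+$ and $\sum$ for coproducts and $0$ for initial objects.

We fix a 2-rig $V$. A \emph{$V$-rig} is a 2-rig with a morphism from $V$. For $V$-rigs $B$ and $R$, we write $\Pt(B,R)$ for the category of $V$-rig morphisms $B\to R$, which we call \emph{points} of $B$ in $R$. All limits of categories and of $V$-rigs are bicategorical. Small limits of $V$-rigs exist and are computed on underlying categories; see~\cite{Bird} and~\cite[Sections~3 and~5]{AFG1}. This applies in particular to Eilenberg--Moore objects and to the arrow category $R^{\to}$. The pseudofunctor $\Pt(B,-)$ preserves these limits.

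For a set $A$, a \emph{coloured set} is a finite set with a function to $A$. Coloured sets and colour-preserving bijections form the free symmetric monoidal category $\Bij(A)$. We also use its strict model, whose objects are the words in $A$. For a $V$-rig $R$, let $R[A]$ be the $V$-rig of functors $\Bij(A)\to R$, with
\[
(M\otimes M')(J)=\sum_{J=J_1\sqcup J_2}M(J_1)\otimes M'(J_2).
\]
Then $V[A]$ is the free $V$-rig on $A$. Evaluation at the empty set is a morphism $\ev\colon R[A]\to R$. When $A$ has one element we write $R[T]$ or $R[X]$.

\subsection{Operadic rigs}

By an operad we mean a coloured symmetric operad enriched in $V$. An operad $\cP$ with set of colours $A$ is the same thing as a monad $\widehat\cP$ on $V[A]$ in the bicategory of $V$-rigs. We write $V[\cP]$ for its Eilenberg--Moore object. We use the following result.

\begin{thm}[{\cite[Theorems~A and~B, and Section~5]{AFG1}}]
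The $V$-rig $V[\cP]$ is also a Kleisli object for $\widehat\cP$, so that $\Pt(V[\cP],R)$ is the category of $\cP$-algebras in $R$. The assignment $\cP\mapsto V[\cP]$ embeds the bicategory of operads and bimodules fully faithfully in that of $V$-rigs.
\end{thm}

We therefore identify a bimodule with a morphism $f\colon V[\cQ]\to V[\cP]$. Its \emph{analytic functor} $f^*$, from $\cP$-algebras to $\cQ$-algebras, is composition with $f$.

The objects of $V[\cP]$ are the right $\cP$-modules in the sense of~\cite{Fre}. For an arbitrary function $\phi\colon N\to N'$ between coloured sets, put $\cP(\phi)=\bigotimes_{j\in N'}\cP[\phi^{-1}(j);j]$. A right module consists of objects $M(N)$ of $V$ and maps $M(N')\otimes\cP(\phi)\to M(N)$ which are associative and unital.

\subsection{Derivations}

For a finite set $I$, let $R[\eps_I]$ be the $V$-rig of families $(X_J)_{J\subseteq I}$ of objects of $R$, with
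\[
(X\otimes X')_J=\sum_{J=J_1\sqcup J_2}X_{J_1}\otimes X'_{J_2}.
\]
For a singleton $I$ this is the $V$-rig $R[\eps]$ of dual numbers. We have $R[\eps_I][\eps_{I'}]\simeq R[\eps_{I+I'}]$, and an injection $I'\to I$ induces a restriction morphism $R[\eps_I]\to R[\eps_{I'}]$.

\begin{defn}
For a point $x\colon B\to R$, the category $T_xB$ of \emph{tangent vectors} at $x$ is the fibre over $x$ of $\Pt(B,R[\eps])\to\Pt(B,R)$. A \emph{derivation} of $B$, or \emph{vector field}, is a tangent vector at $\id_B$.
\end{defn}

A derivation is thus a cocontinuous functor $D\colon B\to B$ that sends the image of $V$ to $0$, with a coherent Leibniz isomorphism $D(b\otimes b')\cong Db\otimes b'+b\otimes Db'$. For example, $R[A]$ has derivations $\partial_a$ given by $(\partial_aM)(J)=M(a+J)$. If $X$ is a $\cP$-algebra, then $T_XV[\cP]$ is the usual category of $X$-modules.

Let $(D_a)_{a\in A}$ be a family of derivations of $B$. For a word $w=a_1\cdots a_n$, put $D^w=D_{a_n}\cdots D_{a_1}$. For $J\subseteq\{1,\dots,n\}$, let $w|J$ be the corresponding subword. Iterating the Leibniz isomorphisms gives
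\begin{equation}\label{eq:leibniz}
D^w(b\otimes b')\cong\sum_{\{1,\dots,n\}=J_1\sqcup J_2}D^{w|J_1}b\otimes D^{w|J_2}b'.
\end{equation}
With these isomorphisms, the functor
\[
\delta^w=(D^{w|J})_J\colon B\to B[\eps_{\{1,\dots,n\}}]
\]
is a $V$-rig morphism. Indeed, it is the composite of the morphisms obtained by applying each $(\id,D_{a_i})$ to coefficients.

\section{Flows}\label{sec:flows}

Throughout this section, $B$ is a $V$-rig and $A$ is a set of time variables.

\subsection{Symmetries}

\begin{defn}\label{def:symmetry}
A \emph{symmetry} on a family of derivations $(D_a)_{a\in A}$ is a family of natural isomorphisms $s_{ab}\colon D^{ab}\to D^{ba}$ satisfying the following conditions.
\begin{enumerate}[label=(S\arabic*)]
\item $s_{ba}s_{ab}=\id$.
\item The composites $D^{abc}\to D^{bac}\to D^{bca}\to D^{cba}$ and $D^{abc}\to D^{acb}\to D^{cab}\to D^{cba}$ are equal.
\item Under~\eqref{eq:leibniz}, the component of $s_{ab}$ at a tensor product is $s_{ab}\otimes\id$ on the summand with $J_1=\{1,2\}$ and $\id\otimes s_{ab}$ on the summand with $J_1=\emptyset$. It maps the summands with $J_1=\{1\}$ and $J_1=\{2\}$ identically onto those with $J_1=\{2\}$ and $J_1=\{1\}$, respectively.
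\end{enumerate}
We call $(D,s)$ a \emph{symmetric family}. A morphism of symmetric families is a family of morphisms of derivations that commutes with the symmetries.
\end{defn}

Let $c$ exchange $\eps_1$ and $\eps_2$. Condition (S3) says that $(\id,\id,\id,s_{ab})$ is a $V$-rig transformation $\delta^{ab}\Rightarrow c\,\delta^{ba}$. For $a=b$ it requires two summands to be exchanged, which is why the identity of $D^2$ is usually not a symmetry. The family $(\partial_a)$ on $R[A]$ has a symmetry induced by the bijections $a+b+J\cong b+a+J$.

\begin{lem}\label{lem:coxeter}
For a symmetric family, $w\mapsto D^w$ extends to a monoidal functor from $\Bij(A)$ to endofunctors of $B$, composed in diagrammatic order. The isomorphism~\eqref{eq:leibniz} is natural in $w\in\Bij(A)$.
\end{lem}

\begin{proof}
By the Coxeter presentation of the symmetric groups, $\Bij(A)$ is generated as a strict monoidal category by the objects $a$ and by maps $ab\to ba$, subject to (S1) and (S2); compare~\cite{JS}. This gives the first claim.

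For the second claim, it suffices to consider the transposition of adjacent positions $i$ and $i+1$. The first $i-1$ derivations turn $b\otimes b'$ into a sum of tensor products, and (S3) describes the action of $s$ on each of them. The Leibniz isomorphisms of the remaining derivations are natural, so the description persists after these are applied. Hence the transposition acts on the summand $(J_1,J_2)$ of~\eqref{eq:leibniz} as follows. If $i$ and $i+1$ lie in the same part, it acts by the corresponding adjacent transposition on that factor. Otherwise, it maps the summand identically onto the one in which $i$ and $i+1$ have changed parts. This is the required naturality.
\end{proof}

\subsection{Integration of vector fields}

For a functor $\Phi\colon B\to B[A]$, we write $\Phi^J$ for the endofunctor $b\mapsto\Phi(b)(J)$. If $\Phi$ is a $V$-rig morphism, then the families $(\Phi^K\Phi^J)_{J,K}$ and $(\Phi^{J+K})_{J,K}$ define two $V$-rig morphisms $B\to B[A][A]$.

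\begin{defn}
A \emph{flow} on $B$ is a $V$-rig morphism $\Phi\colon B\to B[A]$ with invertible $V$-rig transformations
\[
\eta\colon\id\cong\Phi^\emptyset,\qquad \mu_{J,K}\colon\Phi^K\Phi^J\cong\Phi^{J+K},
\]
which satisfy the unit and associativity axioms making $J\mapsto\Phi^J$ a strong monoidal functor. A morphism of flows is a $V$-rig transformation that commutes with $\eta$ and $\mu$.
\end{defn}

\begin{thm}\label{thm:flows}
The assignment $\Phi\mapsto(\Phi^a)_{a\in A}$ underlies an equivalence between the category of flows on $B$ and the category of symmetric families of derivations of $B$.
\end{thm}

\begin{proof}
Let $\Phi$ be a flow. Each $D_a=\Phi^a$ is a derivation. Define $s_{ab}$ by transporting along $\mu$ the map $\Phi^{ab}\to\Phi^{ba}$ induced by the transposition. Conditions (S1) and (S2) hold because they hold in $\Bij(A)$ and $J\mapsto\Phi^J$ is strong monoidal. Since $\mu$ is a $V$-rig transformation, it identifies~\eqref{eq:leibniz} for $w=ab$ with the monoidal constraint of $\Phi$ at $ab$. That constraint is natural with respect to the transposition, which gives (S3).

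Conversely, let $(D,s)$ be a symmetric family and put $\exp(D)^w=D^w$. By Lemma~\ref{lem:coxeter}, this is a cocontinuous functor $B\to B[A]$, and~\eqref{eq:leibniz} is an isomorphism in $B[A]$. The coherence axioms for a $V$-rig morphism can be checked one word $w$ at a time, and there they follow from those for $\delta^w$. On words, take $\eta$ and $\mu$ to be identities. They are natural by Lemma~\ref{lem:coxeter}, and they are $V$-rig transformations because~\eqref{eq:leibniz} is defined by iteration. So $\exp(D)$ is a flow, and its symmetric family is $(D,s)$.

Finally, suppose that $(D,s)$ comes from a flow $\Phi$. Iterating $\mu$ gives isomorphisms $D^w\cong\Phi^w$. They commute with adjacent transpositions, by the definition of $s$ and the associativity of $\mu$, and so they are natural in $w$. They are compatible with~\eqref{eq:leibniz} because $\mu$ is a $V$-rig transformation, and with $\eta$ and $\mu$ by the axioms for a flow. Thus $\exp(D)\cong\Phi$, naturally in $\Phi$.
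\end{proof}

\begin{defn}
Let $(D,s)$ be a symmetric family on $B$. A \emph{solution} in a $V$-rig $R$ is a morphism $y\colon B\to R[A]$ with isomorphisms $\theta_a\colon yD_a\cong\partial_ay$ in $T_yB$, such that the induced isomorphisms $yD^{ab}\cong\partial^{ab}y$ commute with the symmetries. A morphism of solutions is a $V$-rig transformation that commutes with the $\theta_a$. The \emph{initial value} of a solution is the point $\ev\, y\colon B\to R$.
\end{defn}

\begin{thm}\label{thm:cauchy}
Taking the initial value is an equivalence from the category of solutions in $R$ to $\Pt(B,R)$.
\end{thm}

\begin{proof}
Given a point $x$, define $\widetilde x(b)(w)=x(D^wb)$. This is a $V$-rig morphism, being the composite of $\exp(D)$ with $x[A]\colon B[A]\to R[A]$. On words we have
\[
\widetilde x(D_ab)(w)=x(D^{aw}b)=(\partial_a\widetilde x(b))(w).
\]
These identities make $\widetilde x$ a solution with initial value $x$.

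Now let $(y,\theta)$ be any solution, with initial value $x$. Iterating $\theta$ gives isomorphisms $\theta^w\colon yD^w\cong\partial^wy$. They commute with adjacent transpositions, hence with all maps of $\Bij(A)$, and they are compatible with~\eqref{eq:leibniz}. Evaluating at $\emptyset$, we obtain
\[
\widetilde x(b)(w)=x(D^wb)\cong y(b)(w).
\]
The isomorphism~\eqref{eq:leibniz} for $\partial^w$, evaluated at $\emptyset$, is the formula that defines the tensor product of $R[A]$. So we have an isomorphism of $V$-rig morphisms $\widetilde x\cong y$. It is an isomorphism of solutions because $\theta^{aw}=\partial^w\theta_a\cdot\theta^wD_a$, and it is natural in $(y,\theta)$. Hence $x\mapsto\widetilde x$ is a quasi-inverse.
\end{proof}

\subsection{Differential equations in species}

We now take one time variable and a free $V$-rig $B$, with generators $X_i$. Derivations of $B$ correspond to families $(F_i)$ of objects of $B$, through $DX_i=F_i$. Thus $D=\sum_jF_j\,\partial/\partial X_j$.

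\begin{cor}\label{cor:species}\leavevmode
\begin{enumerate}
\item Any family of involutions $s_i$ of the objects $DF_i$ extends uniquely to a natural involution $s$ of $D^2$ satisfying \textup{(S3)}. It is a symmetry if and only if \textup{(S2)} holds at each $X_i$.
\item Fix such a symmetry and objects $x_i$ of a $V$-rig $R$. There are objects $Y_i$ of $R[T]$ with isomorphisms
\[
Y_i(\emptyset)\cong x_i,\qquad Y_i'\cong F_i(Y),
\]
such that the induced isomorphism $Y_i''\cong(DF_i)(Y)$ carries the transposition to $s_i$. These data are unique up to a unique isomorphism.
\item Let $V=\Set$. Suppose that there are finitely many $F_i$, each with finitely many structures up to isomorphism. Then it is decidable whether $D$ has a flow.
\end{enumerate}
\end{cor}

\begin{proof}
A transformation between $V$-rig morphisms out of $B$ is freely determined by its components at the $X_i$. So the maps $(\id,\id,\id,s_i)$ determine a transformation $\delta^2\Rightarrow c\,\delta^2$. Its restrictions to $B[\eps_1]$ and $B[\eps_2]$ are identities, since this holds on generators. Conditions (S1) and (S2) are equalities of $V$-rig transformations between morphisms into $B[\eps_{\{1,2\}}]$ and $B[\eps_{\{1,2,3\}}]$, so they too may be checked on generators. This proves (i).

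In the same way, the data in (ii) describe a solution together with an identification of its initial value. So (ii) is Theorem~\ref{thm:cauchy}. In (iii) there are finitely many families $(s_i)$ to try, and (S2) is a finite check for each of them.
\end{proof}

\begin{ex}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $V$ be the category of rational vector spaces. The equation $Y'=Y$ has the two symmetries $\id$ and $-\id$. With initial value the unit, the solutions are the symmetric algebra and the exterior algebra. So the symmetry carries information that the equation does not.

\item Let $C$ be a small category with a functor $*\colon C\times C\to C$ and a natural associativity isomorphism $\alpha$. Convolution defines a vector field $X\mapsto X*X$ on the free $V$-rig on $C$, where $X$ is the generic diagram. Then
\[
D^2X=(X*X)*X+X*(X*X),
\]
and $\alpha^{\pm1}$ exchanges the two summands. The six summands of $D^3X$ are the five bracketings of four letters, with $(X*X)*(X*X)$ counted twice. Condition (S2) becomes Mac Lane's pentagon for the convolution product.

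\item For any operad $\cP$, forming the coproduct of an algebra with a free algebra is a flow on $V[\cP]$, with one time variable for each colour. Its vector fields assign to an algebra its free modules on one generator.
\end{enumerate}
\end{ex}

\section{Calculus on operadic rigs}\label{sec:operads}

\subsection{The Poincar\'e lemma}

Let $\cP$ be an operad with colours $A$, and let $I$ be a finite set. The $\cP$-algebras in $R[\eps_I]$ are the algebras in $R$ for an operad $\cP_I$. Its colours are the pairs $(a,J)$ with $J\subseteq I$. Its object of operations from $(a_1,J_1),\dots,(a_n,J_n)$ to $(a,J)$ is $\cP[a_1,\dots,a_n;a]$ if $J$ is the disjoint union of the $J_i$, and is $0$ otherwise. Thus $V[\cP_I]$ consists of the functions on an iterated tangent bundle.

\begin{defn}
An \emph{$I$-form} is a right $\cP_I$-module that is linear in each direction of $I$. This means that it is supported on those coloured sets in which each element of $I$ occurs in exactly one of the subsets $J$. We write $\Omega^n(\cP)$ for the category of $I$-forms when $I=\{1,\dots,n\}$.
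\end{defn}

Explicitly, an $n$-form has a value $\omega(N;i_1,\dots,i_n)$ for each coloured set $N$ with $n$ marked elements, which need not be distinct. It has associative and unital actions
\[
\omega(N';\phi i_1,\dots,\phi i_n)\otimes\cP(\phi)\to\omega(N;i_1,\dots,i_n)
\]
for all functions $\phi\colon N\to N'$. In particular $\Omega^0(\cP)=V[\cP]$.

The differential of a function is obtained by evaluating it on an algebra in $R[\eps]$ and taking the coefficient of $\eps$. In a tensor product indexed by $N$, this coefficient has one summand for each element of $N$. So $d\colon\Omega^n(\cP)\to\Omega^{n+1}(\cP)$ is given by
\[
(d\omega)(N;i_1,\dots,i_n,j)=\omega(N;i_1,\dots,i_n).
\]
Permutations of the directions act by permuting the marked elements, and $dd\omega$ is visibly symmetric in the last two.

\begin{defn}
A \emph{closed 1-form} is a 1-form $\omega$ with an isomorphism $\sigma$ from $d\omega$ to its transpose in $\Omega^2(\cP)$, whose components $\sigma_{ij}\colon\omega(N;i)\to\omega(N;j)$ satisfy
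\begin{equation}\label{eq:cocycle}
\sigma_{jk}\sigma_{ij}=\sigma_{ik}.
\end{equation}
With the maps that commute with $\sigma$, closed 1-forms make up a category $Z^1(\cP)$.
\end{defn}

Equation~\eqref{eq:cocycle} is the Yang--Baxter equation on $dd\omega$, relating $d\sigma$ and the symmetry in the last two directions. It implies $\sigma_{ii}=\id$ and $\sigma_{ji}\sigma_{ij}=\id$. For $M$ in $V[\cP]$, the form $dM$ is closed, with all $\sigma_{ij}$ identities.

\begin{thm}\label{thm:poincare}
The functor $d\colon V[\cP]\to Z^1(\cP)$ restricts to an equivalence on the full subcategory of modules $M$ for which $M(\emptyset)$ is terminal. If $\cP$ has no constants, then
\[
(\ev,d)\colon V[\cP]\to V\times Z^1(\cP)
\]
is an equivalence.
\end{thm}

\begin{proof}
Let $V[\cP]_+$ be the category of modules defined only on non-empty coloured sets. We show that $d\colon V[\cP]_+\to Z^1(\cP)$ is an equivalence. A map of closed forms $dM\to dM'$ is a family of maps $M(N)\to M'(N)$, indexed by pairs $(N,i)$, which is independent of $i$ and commutes with the actions. So $d$ is fully faithful.

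Let $(\omega,\sigma)$ be closed and let $N$ be non-empty. By~\eqref{eq:cocycle}, there is an object $M(N)$ with isomorphisms $p_i\colon M(N)\to\omega(N;i)$ such that $\sigma_{ij}p_i=p_j$. For $\phi\colon N\to N'$ and $i\in N$, consider
\[
M(N')\otimes\cP(\phi)\xrightarrow{\ p_{\phi i}\ }\omega(N';\phi i)\otimes\cP(\phi)\longrightarrow\omega(N;i)\xrightarrow{\ p_i^{-1}\ }M(N).
\]
This map is independent of $i$, because $\sigma$ is a map of 2-forms. For composable $\phi$ and $\phi'$, we may compute the actions using the elements $i$, $\phi i$ and $\phi'\phi i$. Associativity and unitality then follow from those for $\omega$. The maps $p_i$ give $dM\cong(\omega,\sigma)$.

It remains to extend $M$ to the empty set. There is no function from a non-empty set to $\emptyset$, so the only further actions are maps into $M(\emptyset)$. They exist uniquely if $M(\emptyset)$ is terminal. If $\cP$ has no constants, then $\cP(\emptyset\to N)=0$ for non-empty $N$, and they exist uniquely for any choice of $M(\emptyset)$.
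\end{proof}

\begin{ex}
For the operad of objects, a 1-form is a species $F$, and a closed structure is an involution of $F'$ satisfying the Yang--Baxter equation on $F''$. Hence the antiderivatives of $F$ that vanish at $0$ are classified by such involutions, up to conjugation by $\Aut(F)$. This accounts for both examples in the introduction.
\end{ex}

\subsection{Hensel's lemma}

\begin{defn}
A morphism of $V$-rigs $f\colon B\to B'$ is \emph{\'etale} if the induced functor $T_xB'\to T_{xf}B$ is an equivalence for every $V$-rig $R$ and every point $x\colon B'\to R$.
\end{defn}

We say that $f$ is \emph{orthogonal} to a morphism $R'\to R$ if the following square is a pullback:
\[
\begin{tikzcd}
\Pt(B',R')\ar[r]\ar[d]&\Pt(B',R)\ar[d]\\
\Pt(B,R')\ar[r]&\Pt(B,R).
\end{tikzcd}
\]
For a fixed $f$, the class of such morphisms $R'\to R$ is closed under composition. It is also closed under weighted limits of arrows, since $\Pt(B,-)$ and $\Pt(B',-)$ preserve limits and limits commute with pullbacks.

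\begin{lem}\label{lem:etale}
An \'etale morphism is orthogonal to $R[\eps_I]\to R$ for all $R$ and all finite $I$.
\end{lem}

\begin{proof}
Since $R[\eps_{I+1}]\simeq R[\eps_I][\eps]$, it suffices to treat $R[\eps]\to R$. The comparison functor
\[
\kappa_R\colon\Pt(B',R[\eps])\to\Pt(B',R)\times_{\Pt(B,R)}\Pt(B,R[\eps])
\]
lies over $\Pt(B',R)$ and is an equivalence on fibres. Hence it is an equivalence on maximal subgroupoids. The same is true of $\kappa_{R^\to}$, which is the functor induced by $\kappa_R$ on arrow categories. A functor with these two properties is an equivalence.
\end{proof}

The next lemma is a form of Taylor's theorem.

\begin{lem}\label{lem:taylor}
The $V$-rig $R[A]$ is the limit of the $V$-rigs $R[\eps_I]$, where $I$ ranges contravariantly over coloured sets and colour-preserving injections.
\end{lem}

\begin{proof}
The assignments $M\mapsto(M(J))_{J\subseteq I}$ form a cone of $V$-rig morphisms. Let $\mathcal J$ be the category whose objects are inclusions $J\subseteq I$ of coloured sets, and whose maps are the colour-preserving injections that restrict to bijections between the subsets. The limit is the category of contravariant functors from $\mathcal J$ to $R$ that invert every map.

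The projection $(J\subseteq I)\mapsto J$ onto the groupoid $\Bij(A)$ has a fully faithful left adjoint $J\mapsto(J\subseteq J)$. A functor that inverts every map inverts the counit. So restriction along this left adjoint identifies the limit with $R[A]$.
\end{proof}

If $\cP$ has no constants, its initial algebra is $0$. The corresponding point of $V[\cP]$ is $\ev\colon M\mapsto M(\emptyset)$.

\begin{thm}\label{thm:hensel}
Let $\cP$ be an operad with no constants. Every \'etale morphism of $V$-rigs is orthogonal to $\ev\colon V[\cP]\to V$.
\end{thm}

\begin{proof}
Let $f$ be \'etale. The category of coloured sets and injections has an initial object, so the limit of the constant diagram at $V$ is $V$. By Lemma~\ref{lem:taylor}, the morphism $\ev\colon V[A]\to V$ is therefore the limit of the morphisms $V[\eps_I]\to V$. By Lemma~\ref{lem:etale}, $f$ is orthogonal to it.

Since $\cP$ has no constants, both $\ev$ and $\ev\circ\widehat\cP$ send every generator of $V[A]$ to $0$. So both are initial in $\Pt(V[A],V)$, and the unique isomorphism between them is compatible with the unit and multiplication of $\widehat\cP$. Thus $\ev$ is a morphism of monads from $\widehat\cP$ to $\id_V$, with invertible structure 2-cell. The morphism that it induces on Eilenberg--Moore objects is $\ev\colon V[\cP]\to V$. Eilenberg--Moore objects are weighted limits, so $f$ is orthogonal to this morphism as well.
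\end{proof}

In geometric terms, a map out of the space of $\cP$-algebras lifts uniquely along any \'etale map, once a lift of its value at the initial algebra has been chosen.

\subsection{The inverse function theorem}

Let $C$ be an algebra in $V$ for an operad $\cQ$. Its enveloping operad $\cQ_C$ has as algebras the $\cQ$-algebras under $C$, and its nullary operations form $C$; see~\cite{BM,Fre}. Let $\cQ_C^+$ be obtained from $\cQ_C$ by replacing the nullary operations with $0$. Induction along $\cQ_C^+\to\cQ_C$, followed by restriction along $\cQ\to\cQ_C$, is an analytic functor from $\cQ_C^+$-algebras to $\cQ$-algebras. On underlying objects it is $X\mapsto C+X$. We call the corresponding morphism
\[
\tau_C\colon V[\cQ]\to V[\cQ_C^+]
\]
the \emph{translation} by $C$.

\begin{lem}\label{lem:translation}
Translations are \'etale.
\end{lem}

\begin{proof}
A map from the constant algebra $C$ to an algebra $Y+\eps M$ in $R[\eps]$ is the same as a map $C\to Y$. So restriction along $\cQ\to\cQ_C$ is \'etale.

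Induction sends $X+\eps M$ to $(C+X)+\eps M$. The action of $C+X$ on $M$ is obtained by substituting the arguments from $C$ into the operations of $\cQ_C$, and then using the action of $X$. An operation acting on $M$ has at least one input, so it belongs to $\cQ_C^+$. By associativity, every action of $C+X$ arises in this way from its restriction to $X$. So induction is also \'etale.
\end{proof}

\begin{thm}\label{thm:inverse}
Let $\cP$ be an operad with no constants, and let $f\colon V[\cQ]\to V[\cP]$ be a bimodule.
\begin{enumerate}
\item Put $C=f^*(0)$. Then $f$ is \'etale if and only if there is an equivalence $g\colon V[\cP]\to V[\cQ_C^+]$ with $gf\cong\tau_C$.
\item If $\cQ$ has no constants, then $f$ is an equivalence if and only if it is \'etale and $f^*(0)\cong0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f\colon B\to V[\cP]$ and $f'\colon B\to V[\cP']$ be \'etale, where $\cP$ and $\cP'$ have no constants, and let $\alpha\colon\ev f\cong\ev f'$. We claim that $V[\cP]\simeq V[\cP']$ under $B$.

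By Theorem~\ref{thm:hensel} for $\cP'$, there is a morphism $g\colon V[\cP]\to V[\cP']$ with isomorphisms $gf\cong f'$ and $\ev\, g\cong\ev$ that are compatible with $\alpha$. In the same way $\alpha^{-1}$ gives $g'\colon V[\cP']\to V[\cP]$. The morphisms $g'g$ and $\id$ have isomorphic images in
\[
\Pt(V[\cP],V)\times_{\Pt(B,V)}\Pt(B,V[\cP]).
\]
So $g'g\cong\id$, by Theorem~\ref{thm:hensel} for $\cP$. Likewise $gg'\cong\id$, and the claim follows.

If $f$ is \'etale, the claim with $f'=\tau_C$ gives the equivalence in (i). If moreover $\cQ$ has no constants and $f^*(0)\cong0$, the claim with $f'=\id$ shows that $f$ is an equivalence. The remaining implications follow from Lemma~\ref{lem:translation}, and from the fact that equivalences are \'etale and preserve initial algebras.
\end{proof}

\begin{rmk}
The hypotheses in (ii) cannot be dropped. Adjoining a unit, from non-unital to unital commutative algebras, is a translation. It is \'etale and preserves the initial algebra, but it is not an equivalence. The species $X+X^2$ fixes $0$ and has an invertible derivative there, but it is not invertible. So it is not enough to check the \'etale condition at the initial algebra.
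\end{rmk}

\section{The equation \texorpdfstring{$Y'=Y^k$}{Y'=Y\^{}k}}\label{sec:powers}

In this section $V=\Set$, there is one time variable, and $D=X^k\,\partial/\partial X$ acts on $\Set[X]$.

\subsection{Configurations}

Suppose that $D$ has a flow $\Phi$. Since $D(X^m)\cong mX^{m+k-1}$, each $\Phi^I(X)$ is a finite sum of representable species:
\[
\Phi^I(X)=\sum_{y\in Y(I)}X^{\slots(y)}.
\]
We call $y\in Y(I)$ a \emph{configuration} on $I$, and the finite set $\slots(y)$ its set of \emph{slots}. Bijections transport configurations and their slots. There is one configuration on $\emptyset$, with one slot, and one configuration on a singleton, with $k$ slots.

By the Leibniz rule, the component of $\mu$ at $X$ has the following meaning. For $I\subseteq I'$, a configuration $y'$ on $I'$ amounts to
\begin{itemize}
\item a configuration $y$ on $I$, called its restriction,
\item a function $u\colon I'\setminus I\to\slots(y)$,
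\item a configuration $y_\sigma$ on each fibre $u^{-1}(\sigma)$,
\end{itemize}
and then $\slots(y')=\bigsqcup_\sigma\slots(y_\sigma)$. This decomposition is natural under bijections, and it is trivial when $I=\emptyset$ or $I=I'$. It is also associative. That is, for $I\subseteq I'\subseteq I''$, decomposing along $I'$ and then along $I$ has the same result as decomposing along $I$ and then decomposing each piece along its intersection with $I'$. Conversely, since $\Set[X]$ is free on $X$, such data define a flow.

\begin{prop}\label{prop:existence}
For $k\leq3$, the derivation $D$ has a flow.
\end{prop}

\begin{proof}
For $k=0$, take $\Phi(X)=X+T$. For $k=1$, take one configuration, with one slot, on every set. For $k=2$, take the linear orders on $I$, whose slots are the $|I|+1$ gaps.

For $k=3$, take the non-planar rooted binary trees whose leaves are labelled by $I\sqcup\{*\}$. The slots are the $2|I|+1$ edges, including the root edge. A tree on $I'$ restricts to the subtree spanned by the root and $I\sqcup\{*\}$, with bivalent vertices erased. Each edge of the restriction comes from a path in the larger tree. This path, together with the subtrees attached to its interior vertices, is a configuration whose leaf $*$ is the end further from the root. The decomposition is evidently natural and associative.
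\end{proof}

Adding points one at a time in the case $k=3$ is the non-planar form of R\'emy's construction of binary trees~\cite{Rem}.

From now on we assume that $k\geq1$ and that $D$ has a flow. A configuration on a countable set $M$ is a family of configurations on its finite subsets, compatible with restriction. For a finite $I\subseteq M$, each point of $M\setminus I$ lies in a slot over $I$, and the points in a given slot inherit a configuration. We call $M$ \emph{saturated} if every slot over every finite subset contains a point. In that case we identify a slot with its set of points.

\begin{lem}\label{lem:saturated}
There is a countable saturated configuration $M$. Let $G=\Aut(M)$, and let $O$ be a slot over a finite set $I$.
\begin{enumerate}
\item For finite $I'\supseteq I$, the slots over $I'$ contained in $O$ are the slots of the configuration $O$ over $I'\cap O$, and they inherit the same configurations in both ways. In particular, if $I'\cap O=\emptyset$ then $O$ is a slot over $I'$, with the same configuration.
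\item The configuration $O$ is isomorphic to $M$, and $\Aut(O)$ is transitive on $O$.
\item Every automorphism of $O$ extends by the identity to an element of $G$. The slots over $I$ are the orbits on $M\setminus I$ of the pointwise stabiliser of $I$.
\end{enumerate}
\end{lem}

\begin{proof}
Start from $\emptyset$, repeatedly add one point in every slot, and let $M$ be the union. As $k\geq1$, every finite configuration has a slot. So a slot over a finite subset of $M$ is refined by a slot over any larger stage, and hence receives a point. Thus $M$ is saturated.

Part (i) restates associativity and the unit laws, and it implies that $O$ is saturated. There is only one configuration on a singleton, so a one-point extension of a configuration is determined by the slot of the new point. By back-and-forth, an isomorphism between finite parts of two countable saturated configurations extends to an isomorphism between them. This gives (ii).

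For finite $I'\supseteq I$, the configuration on $I'$ is determined by the one on $I$ and by the pieces in the slots over $I$. This gives the first claim of (iii), and the second then follows from (ii).
\end{proof}

Let $\Theta$ be the set of the $k$ slots of the one-point configuration, whose elements we call \emph{types}. For $a\in\Theta$, let $O_a(x)$ be the corresponding slot over a point $x$. Write $t(x,y)=a$ when $y\in O_a(x)$. The types classify the $G$-orbits on pairs of distinct points, so $t(y,x)=\pi\,t(x,y)$ for an involution $\pi$ of $\Theta$.

By Lemma~\ref{lem:saturated}(ii), whatever we prove about $M$ applies to every slot $O$. We write $t_O$ for the type function of $O$, which need not be the restriction of $t$.

\subsection{Congruences}

A \emph{congruence} is a $G$-invariant equivalence relation $E$ on $M$. It is determined by the set $\Theta(E)$ of types of pairs of distinct related points.

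\begin{lem}\label{lem:union}
If $a\notin\Theta(E)$, then $O=O_a(x)$ is a union of at least two $E$-classes.
\end{lem}

\begin{proof}
If a class meets both $O$ and its complement, then it is invariant under $\Aut(O)$, and so it contains $O$. It is therefore enough to rule out that $O$ is contained in a class $K$.

In that case $x\notin K$, and $K$ is invariant under the stabiliser of $x$. So $K$ is a union of slots over $x$. The group of automorphisms supported in $K$ fixes $x$ and contains the automorphism groups of these slots. Hence these slots are its orbits on $K$, and they depend only on $K$. It follows that every translate $gO$ is equal to $O$ or disjoint from it. The translates are thus the classes of a congruence $E'$. Since $O\neq M$, we have $|\Theta(E')|<k$.

Suppose that $gO=O$. Then $O$ is a slot over $x$, over $gx$ and over $\{x,gx\}$. By Lemma~\ref{lem:saturated}(i), the three configurations on $O$ agree, so $g$ restricts to an automorphism of $O$. Therefore two pairs in $O$ that are conjugate under $G$ are conjugate under $\Aut(O)$. The latter group has $k$ orbits on pairs of distinct points. So $|\Theta(E')|\geq k$, a contradiction.
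\end{proof}

\begin{lem}
The congruences form a chain.
\end{lem}

\begin{proof}
Suppose that $a\in\Theta(E)\setminus\Theta(E')$ and $b\in\Theta(E')\setminus\Theta(E)$. Take $z\in O_a(x)$ and $w\in O_b(z)$. By Lemma~\ref{lem:union} for $E'$, we have $w\in O_a(x)$. So $z$ and $w$ are both $E$-related to $x$, which contradicts $b\notin\Theta(E)$.
\end{proof}

We list the congruences in decreasing order as $\sim_0,\sim_1,\dots,\sim_m$, where $\sim_0$ is total and $\sim_m$ is equality. Two points are \emph{at level $j$} if they are related by $\sim_{j-1}$ but not by $\sim_j$. Let $\Theta_j$ be the set of types of such pairs. The sets $\Theta_1,\dots,\Theta_m$ are non-empty, are stable under $\pi$, and partition $\Theta$. We also say that $O_a(x)$ is a slot of level $j$ when $a\in\Theta_j$.

\begin{lem}\label{lem:levels}
Let $j\geq1$, let $I$ be finite, and let $x$ be a point not related by $\sim_j$ to any point of $I$. Then the slot $O$ over $I$ that contains $x$ is a union of at least two $\sim_j$-classes. The restriction of $\sim_j$ to $O$ is the $j$-th congruence of $O$.
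\end{lem}

\begin{proof}
First let $I=\{w\}$. The first claim is Lemma~\ref{lem:union}. For $z\in O$ and $b\in\Theta(\sim_j)$, the slot $O_b(z)$ lies in $O$ and does not contain $w$. So it is a slot of $O$ over $z$. Hence $\sim_j$ restricts to a congruence of $O$ with $|\Theta(\sim_j)|$ types. A member of a chain of congruences is determined by its number of types, which gives the second claim.

The general case follows by adding the points of $I$ one at a time. A new point outside the current slot changes nothing. For a new point inside it, we apply the case just proved to that slot.
\end{proof}

\begin{prop}\label{prop:ranks}
We have $|\Theta_1|\leq2$, and $|\Theta_j|=1$ for $j\geq2$.
\end{prop}

\begin{proof}
Suppose that $|\Theta_j|\geq2$. Write $[y\to x]$ for the slot over $y$ that contains $x$. Say that $y$ \emph{separates} $x$ from $z$ if $[y\to x]$ and $[y\to z]$ are distinct slots of level $j$. The three points are then pairwise at level $j$.

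\smallskip
\emph{Step 1. If $y$ separates $x$ from $z$, then $[y\to z]\subseteq[x\to y]$.}
The set $[y\to z]$ is a slot over $\{x,y\}$, so it lies in some $O_c(x)$. Suppose that $y\notin O_c(x)$. Then $O_c(x)$ is also a slot over $\{x,y\}$, and so it equals $[y\to z]$. Applying automorphisms of $[y\to x]$, we get $O_c(x')=O_c(x)$ for all $x'\in[y\to x]$. By Lemma~\ref{lem:union}, the congruence defined by $O_c(u)=O_c(u')$ is not contained in $\sim_j$. So it contains $\sim_{j-1}$. This gives $z\in O_c(x)=O_c(z)$, which is absurd.

\smallskip
Fix a base point $x$ and a slot $O$ of level $j$ over $x$. For $y,z\in O$, write $y<z$ if $y$ separates $x$ from $z$.

\smallskip
\emph{Step 2. If $y<z$, $y'<z$ and $y\not\sim_jy'$, then $y<y'$ or $y'<y$.}
If $y<y'$ fails, then $y'\in[y\to x]$, so $y$ separates $y'$ from $z$. By Step~1, $z\in[y'\to y]$. Since $y'$ separates $x$ from $z$, it separates $x$ from $y$.

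\smallskip
\emph{Step 3. If $y<y'<z$, then $y'$ separates $y$ from $z$, and $z\in[y\to y']$.}
Since $y$ separates $y'$ from $x$, Step~1 gives $x\in[y'\to y]$. So $y'$ separates $y$ from $z$, and Step~1 applies again.

\smallskip
\emph{Step 4. For all $y,y'\in O$, there is a point $u\in O$ with $u<y$ and $u<y'$.}
Take $z$ in another slot of level $j$ over $x$. By Lemma~\ref{lem:levels}, some $g\in G$ fixes $y$, $y'$ and $z$ and satisfies $gx\not\sim_jx$. Both $x$ and $gx$ separate $z$ from $y$ and from $y'$. By Step~2 with base point $z$, one of them separates $z$ from the other. After replacing $g$ by $g^{-1}$ if necessary, we may assume that $x$ separates $z$ from $gx$. By Step~3 with base point $z$, the point $u=gx$ lies in $O$ and separates $x$ from $y$ and from $y'$.

\smallskip
\emph{Step 5. We have $j=1$.}
Suppose that $j\geq2$, and let $E$ be the congruence $\sim_1$ of the configuration $O$. It is not total, and by Lemma~\ref{lem:levels} it strictly contains the restriction of $\sim_j$.

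Assume that $y<z$ and that $y$ and $z$ are not $E$-related. By Lemma~\ref{lem:union} in $O$, the $E$-class of $y$ lies in a single slot over $\{x,z\}$. So all its points are $<z$. The class contains two points not related by $\sim_j$, and by Step~2 we may name them so that $y_1<y_2<z$. By Step~3, $z\in[y_1\to y_2]$. This set does not contain $x$, so it is a slot of $O$ over $y_1$. Thus $t_O(y_1,z)=t_O(y_1,y_2)$, and $z$ is $E$-related to $y_1$. This contradicts the assumption.

So comparable points are always $E$-related. By Step~4, $E$ is total, which is a contradiction.

\smallskip
\emph{Step 6. We have $|\Theta_1|\leq2$.}
Let $x$ and $y$ be at level~$1$. By Lemma~\ref{lem:levels}, the points of $[x\to y]$ that are not related to $y$ by $\sim_1$ form $|\Theta_1|$ slots over $\{x,y\}$. By Step~1, all but one of these are the slots of level~$1$ over $y$ other than $[y\to x]$. Hence $[x\to y]\cap[y\to x]$ is a single slot over $\{x,y\}$.

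If $|\Theta_1|\geq3$, choose $x$, $y$ and $z$ in three distinct slots of level~$1$ over a point $w$. By Step~1, both $w$ and $z$ lie in $[x\to y]\cap[y\to x]$, so they are conjugate over $\{x,y\}$. But $w$ separates $x$ from $y$, whereas Step~1 gives $x,y\in[z\to w]$. This is a contradiction.
\end{proof}

\subsection{Triples}

Let $2\leq j\leq m$ and write $\Theta_j=\{\theta_j\}$. A \emph{$j$-triple} is an ordered triple $(x,y,z)$ of points that are pairwise at level $j$. Its \emph{type} is $t_O(y,z)$, where $O=O_{\theta_j}(x)$. By Lemma~\ref{lem:levels}, the type identifies the set of $G$-orbits of $j$-triples with
\[
\Theta_{\leq j}=\Theta_1\cup\{\theta_2,\dots,\theta_j\}.
\]
Permuting the entries of a triple therefore gives an action of $\mathfrak S_3$ on $\Theta_{\leq j}$. The transposition of the last two entries acts by $\pi$.

\begin{lem}\label{lem:lines}
For $1\leq\ell<j$, the subset $\{\theta_{\ell+1},\dots,\theta_j\}$ of $\Theta_{\leq j}$ is not stable under $\mathfrak S_3$.
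\end{lem}

\begin{proof}
Suppose that it is stable. For $x$ and $y$ at level $j$, define the \emph{line} $L(x,y)$ as the union of the $\sim_j$-class of $x$ and the class of $y$ for the $\ell$-th congruence of $O_{\theta_j}(x)$. It consists of the $\sim_j$-classes of $x$ and $y$, together with the points $z$ for which $(x,y,z)$ is a $j$-triple with type in the given subset. So $L(x,y)=L(y,x)$ by stability. By definition, $L(x,y)=L(x,z)$ for every $z\in L(x,y)$ at level $j$ from $x$. It follows that a line is determined by any two of its points that are at level $j$.

Since $\ell<j$, there is a point $z\in L(x,y)$ at level $j$ from both $x$ and $y$. Since $\ell\geq1$, there is a point $w\in O_{\theta_j}(x)\setminus L(x,y)$. Choose $u\in L(z,w)$ at level $j$ from both $z$ and $w$. Then $u\notin L(x,y)$, since otherwise $L(x,y)=L(z,u)$ would contain $w$.

The slot $Z$ over $\{x,y\}$ that contains $z$ lies in $L(x,y)$. By Lemma~\ref{lem:levels}, some $g\in\Aut(Z)$ moves $z$ to a point at level $j$ from $z$. It fixes $w$ and $u$, so it preserves $L(w,u)$. Then $z$ and $gz$ lie on both $L(x,y)$ and $L(w,u)$. These lines therefore coincide, contrary to the choice of $w$.
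\end{proof}

\begin{thm}\label{thm:powers}
The derivation $X^k\,\partial/\partial X$ of $\Set[X]$ has a flow if and only if $k\leq3$.
\end{thm}

\begin{proof}
One direction is Proposition~\ref{prop:existence}. Suppose that there is a flow with $k\geq4$. By Proposition~\ref{prop:ranks}, $k=|\Theta_1|+m-1\leq m+1$, so $m\geq3$.

If $\pi$ were the identity on $\Theta_1$, then $\mathfrak S_3$ would act trivially on $\Theta_{\leq2}$, contrary to Lemma~\ref{lem:lines}. So $\Theta_1=\{\lambda,\rho\}$, and $\pi$ exchanges these two types. Since $\theta_2$ is not fixed, $\mathfrak S_3$ is transitive on $\Theta_{\leq2}=\{\lambda,\rho,\theta_2\}$. Hence every 2-triple has exactly one entry, its \emph{apex}, such that the orderings beginning with that entry have type $\theta_2$. The type of a 2-triple records the position of its apex. We choose the names so that type $\lambda$ means that the apex comes last.

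Next consider the action on $\Theta_{\leq3}=\{\lambda,\rho,\theta_2,\theta_3\}$. It is not transitive, because $4$ does not divide $6$, and the orbit of $\lambda$ contains $\rho$. By Lemma~\ref{lem:lines}, the complement of this orbit is neither $\{\theta_2,\theta_3\}$ nor $\{\theta_3\}$. So it is $\{\theta_2\}$. In other words, whether a 3-triple has type $\theta_2$ does not depend on the order of its entries.

Write $O(a)=O_{\theta_3}(a)$. For points $a$ and $b$ at level~$3$, let $O(a,b)$ be the set of points $c$ such that $(a,b,c)$ is a 3-triple of type $\theta_2$. This is the slot of type $\theta_2$ of $O(a)$ over $b$. By the previous paragraph, it is also the slot of type $\theta_2$ of $O(b)$ over $a$. By Lemma~\ref{lem:saturated}(i), both descriptions give it the same configuration. We write $t_{ab}=t_{ba}$ for its type function.

Choose a point $x$ and a 2-triple $(y,z,w)$ of the configuration $O(x)$ with apex $w$. Then
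\[
t_{xy}(z,w)=\lambda,\qquad t_{xw}(y,z)=\theta_2.
\]
Read the first equation in the configuration $O(y)$. It says that $(x,z,w)$ is a 2-triple of $O(y)$ with apex $w$. Hence
\[
t_{yw}(x,z)=\theta_2.
\]
Now read the last two equations in the configuration $O(w)$. They say that $x$, $y$ and $z$ form a 2-triple of $O(w)$ in which both $x$ and $y$ are the apex. This is a contradiction.
\end{proof}

\begin{rmk}
By Theorem~\ref{thm:flows} and Corollary~\ref{cor:species}, the result can be restated in finite terms. For $k\geq1$, the species $D^2X=kX^{2k-1}$ has an involution satisfying the Yang--Baxter equation (S2) on $D^3X=k(2k-1)X^{3k-2}$ if and only if $k\leq3$.
\end{rmk}

\end{document}
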